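\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Quantum key distribution with orthogonal states:\\ optimal efficiency and security against general attacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum key distribution (QKD) can be based on mutually orthogonal states if the two parts of each state travel one after the other. Protocols that use a complete orthonormal basis in this way have, to our knowledge, been analysed only under particular attacks. We give two such protocols and prove composable, finite-size security against general attacks. They need no decoy states, order rearrangement, basis announcement or checking states. On a noiseless channel, $n$ signals give an efficiency of $1-O(\log n/n)$ secret bits per transmitted qubit or classical bit, where $1$ is the Holevo limit. The first protocol uses two qubits per signal and tolerates $7.8\%$ wrong signals. The second uses only product states, built from the lines of a finite plane. As its dimension grows, its tolerable error rate tends to $100\%$, and its key rate on the depolarizing channel comes within $2+o(1)$ bits of the secret-key capacity. We also determine exactly which product bases reach the Holevo limit.
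\end{abstract}

\section{Introduction}

A one-time pad protects a message perfectly, provided that the two parties already share a secret key. Quantum key distribution (QKD) supplies such a key without computational assumptions. The BB84 protocol \cite{BB84} and most of its descendants do so by switching between bases. Their theory is mature: there are proofs against general attacks \cite{SP,Renner}, variants that waste almost no qubits \cite{LCA}, and high-dimensional variants that tolerate more noise \cite{Cerf}.

Goldenberg and Vaidman showed that orthogonal states also suffice if each state is sent in two stages \cite{GV}. Single-photon schemes of this kind were developed in \cite{KI,CS}, and Mor gave the corresponding no-cloning conditions \cite{Mor}. Cabello proposed to use a complete two-qubit basis, in order to obtain one secret bit per transmitted qubit or classical bit, the Holevo limit \cite{Cabello}. His basis admits an undetectable attack \cite{FG}. Its replacement was checked against that attack and against Mor's conditions \cite{Reply}. Guo et al.\ \cite{Guo} used the product bases of \cite{Domino} and larger versions of them, and an unextendible product basis was used in \cite{Bej}. Another approach rearranges the order of the particles \cite{DL}. Shu \cite{Shu} combined Cabello's first basis with decoy states or with a rearrangement. He counted the classical messages, including those for checking, obtained efficiencies $1/5.5$ and $1/4.5$, and left general attacks open.

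Noise raises a further question. In \cite{Shu} it is handled by assuming that several qubits suffer the same error. Without such an assumption, every error must be attributed to the eavesdropper, and one needs a key length as a function of the number of errors. We know of no such result for a protocol that encodes in one complete basis.

In this paper we obtain that result, together with the optimal efficiency. Section 2 states two protocols. Section 3 counts their consumption and compares them with earlier ones. Section 4 proves security against general attacks. Its main step shows that the order of transmission bounds the unobserved phase errors by the observed errors, so that a second basis is unnecessary. Section 5 treats noisy channels, and Section 6 concludes.

\section{Two protocols}

A signal consists of particles 1 and 2, of dimensions $d_1,d_2\ge2$. Put $D=d_1d_2$ and $\nu=\lceil\log D\rceil$, with logarithms to base 2. The coding states form an orthonormal basis $\{\ket{\psi_x}\}$ and are labelled by distinct strings $x\in\F_2^\nu$. Alice and Bob agree in advance on a number of rounds $n$, an error allowance $w<n$, an integer $0\le b\le\nu$, a key length $\ell$ and a security parameter $\epsilon\in(0,1)$. They put $N=n-w$ and $\tau=\lceil\log(n\nu/\epsilon)\rceil$.

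\medskip
\noindent\textbf{Protocol I:}
\medskip

\textbf{Step 1}: The coding states are the four two-qubit states
\begin{equation}\label{eq:ejm}
\Big[\tfrac12(I+s_1\sigma_1+s_2\sigma_2+s_3\sigma_3)\otimes I\Big]\frac{\ket{01}-\ket{10}}{\sqrt2},
\qquad s_j=\pm1,\quad s_1s_2s_3=1,
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

\textbf{Step 2}: Alice draws $n$ independent uniform labels $x_1,\dots,x_n$, prepares the corresponding states and sends particle 1 of each.

\textbf{Step 3}: Bob closes the registers that hold these particles and announces that he has done so. Alice then sends particle 2 of each state.

\textbf{Step 4}: Bob measures every pair in the coding basis and obtains $y_1,\dots,y_n$.

\textbf{Step 5}: They locate the wrong rounds and drop them. Alice first publishes the first $b$ bits of every label, and Bob names the rounds in which his bits differ. Then, for $i=b+1,\dots,\nu$, Alice lists the $i$-th bits of her labels in a vector $v_i\in\F_2^n$, with zeros in the rounds already dropped. She publishes the syndrome $H_iv_i$, where $H_i$ is an agreed $L_i\times n$ matrix. Bob adds his own syndrome. Using only this sum and the list of dropped rounds, he estimates where the $i$-th bits differ and names those rounds. We write $L=\sum_iL_i$.

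\textbf{Step 6}: They abort if fewer than $N$ rounds remain. Otherwise they keep the set $G$ of the first $N$ remaining rounds. Alice reads her string $x_G$ as a polynomial over $\F_{2^\tau}$ and publishes a random point and the value there, called the tag. Bob announces whether $y_G$ has the same tag, and they abort if it does not.

\textbf{Step 7}: Alice announces a random two-universal hash function with $\ell$ output bits. The keys are its values on $x_G$ and $y_G$.

\medskip
\noindent\textbf{Protocol II:}
\medskip

\textbf{Step 1}: Let $q\ge4$ be a power of two. Split $\F_q$ into halves $K_1$ and $K_2$. Particle $i$ has an orthonormal basis $\ket{t,t'}$ indexed by the points of $K_i\times\F_q$, so $d_1=d_2=q^2/2$. Let $h^{(i)}$ be a Hadamard matrix of order $q/2$ with columns indexed by $K_i$. For a line $\gamma=\{(t,u+vt):t\in\F_q\}$, where $u,v\in\F_q$, put
\begin{equation}\label{eq:plane}
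\ket{a^{(i)}_{\gamma,\alpha}}=\sqrt{\frac2q}\sum_{t\in K_i}h^{(i)}_{\alpha t}\ket{t,u+vt},
\qquad
\ket{\psi_{\gamma,\alpha,\beta}}=\ket{a^{(1)}_{\gamma,\alpha}}\ket{a^{(2)}_{\gamma,\beta}}.
\end{equation}
These $q^2(q/2)^2=D$ product states are the coding states.

\textbf{Steps 2--7}: As in Protocol I.

\medskip
Four comments are in order. First, both sets are orthonormal. The coefficients of the states \eqref{eq:ejm} in a Bell basis form a normalized Hadamard matrix. These states are the basis of Gisin's elegant joint measurement \cite{Gisin}, and none is maximally entangled. In \eqref{eq:plane}, states on the same line are orthogonal because the $h^{(i)}$ are Hadamard matrices. Two different lines share at most one point, so their states have disjoint supports on at least one particle. Hadamard vectors on lines were used for another purpose in \cite{WB}.

Second, no round is spent on checking. Counting errors through reconciliation and verification is a known idea \cite{Lut,FMC}, as is discarding doubtful data by two-way discussion \cite{Maurer}.

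Third, the proof needs only that particle 1 of each round is inside Bob's laboratory before particle 2 of the same round leaves Alice's. With agreed timing, delay lines as in \cite{GV} can therefore replace a memory for $n$ signals.

Finally, the devices are ideal and have the stated dimensions. Bob replaces a missing particle by a fixed state, so loss is one kind of noise.

\section{Analyses of the protocols}

Each basis enters our results through one constant $\lambda<1$, or equivalently through $\kappa=\lambda/(1-\lambda)$. Section 4 establishes the values
\begin{equation}\label{eq:const}
\begin{aligned}
\text{Protocol I:}&\quad \lambda=\frac{11+2\sqrt3}{18},&\kappa&=\frac{11+2\sqrt3}{7-2\sqrt3}\approx4.09,\\
\text{Protocol II:}&\quad \lambda=1-\Big(1-\frac2q\Big)^2,&\kappa&=\frac{4(q-1)}{(q-2)^2}.
\end{aligned}
\end{equation}
We write $V(N,m)=\sum_{i\le m}\binom Ni(D-1)^i$ for the volume of a Hamming ball. The error rate $Q$ is the probability that $y_j\ne x_j$. It refers to a whole signal, not to a single qubit.

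\subsection{Consumption of qubits and classical bits}

As in \cite{Cabello,Shu}, the efficiency $\mathcal E$ is the key length divided by the total number of transmitted qubits and classical bits. It cannot exceed 1 \cite{Cabello}. Like \cite{Shu}, we evaluate it on a noiseless channel, count the messages used to detect the eavesdropper, and take authentication as given. The notion of security is the composable one, recalled in Section 4.

\begin{theorem}\label{thm:eff}
In either protocol take $b=w=0$ and omit Step 5. Let $m=\lfloor2\log(1/\epsilon)/\log(1/\lambda)\rfloor$. The hash function of Step 7 can be replaced by a linear map that needs no communication, so that the protocol is $3\epsilon$-secure against general attacks with key length
\[
\ell=n\nu-\tau-\lceil\log V(n,2m)\rceil .
\]
The protocol never aborts on a noiseless channel.
\end{theorem}

The proof is in Section 4.4. The protocol transmits $n\nu$ qubits. It also transmits $2\tau+2$ classical bits: the receipt, the random point, the tag and Bob's verdict. Since $V(n,2m)\le(nD)^{2m}$, for a fixed basis and fixed $\epsilon$ we get
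\[
\mathcal E=\frac{\ell}{n\nu+2\tau+2}=1-O\Big(\frac{\log n}{n}\Big).
\]
For example, Protocol I with $n=10^6$ and $\epsilon=2^{-40}$ has $m=253$ and $\tau=61$. Then $\log V(n,2m)\le506\log(3\mathrm en/506)<7084$, so $\mathcal E>0.996$.

\subsection{Comparison with previous protocols}

The protocols of \cite{Shu} have $\mathcal E=1/5.5$ and $1/4.5$ before privacy amplification. The second of them needs substantial privacy amplification even when no error is seen. It sends blocks of two states from $\{\ket{00},\ket{11},(\ket{01}\pm\ket{10})/\sqrt2\}$, with two of the four qubits possibly exchanged. Every block has a definite number of ones, which the exchange preserves. An eavesdropper can measure this number without disturbance. It is binomially distributed, so she learns $3-\frac38\log6\approx2.03$ of the four bits.

Cabello's repaired protocol \cite{Reply} is the closest to Protocol I. Its efficiency of 1 leaves out the cost of detecting an eavesdropper, and no key length is derived for it. The change of basis matters. For our basis the phase error rate is at most $\kappa Q$, whereas for his it can be of order $\sqrt Q$ (Remark \ref{rem:cab}).

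The protocol of Guo et al.\ \cite{Guo} is the closest to Protocol II. They give an intercept-resend attack on their bases whose error rate stays below $1/2$ in every dimension. Two-basis protocols of BB84 type \cite{Cerf} meet the same barrier: measuring each signal in one of the two bases at random leaves no key and causes error rate $\frac12(1-1/D)$. Protocol II passes this barrier with one basis of product states. It tolerates $Q=62\%$ for $q=16$ and $Q=1-9/q$ for $q\ge32$ (Corollary \ref{cor:thr}). On the depolarizing channel no protocol, orthogonal or not, can beat it by more than $2Q+o(1)$ bits per signal as $q\to\infty$ (Corollary \ref{cor:cap}).

\section{Security}

The classical channel is public and authenticated. The eavesdropper, Eve, may apply any joint operation to the particles in transit and to an unlimited quantum memory. Her only restriction is the order of transmission. A protocol is \emph{$\epsilon$-secure} \cite{Renner} if every such attack satisfies
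\[
\tfrac12\big\|\rho_{K_AK_BE}-\pi_{K_AK_B}\otimes\rho_E\big\|_1\le\epsilon .
\]
Here $\rho$ is the subnormalized final state on the event that there is no abort, $E$ includes all public messages, and $\pi$ describes equal uniform keys.

\subsection{Errors and phase errors}

Write $[v]=\ket v\bra v$. We use the equivalent description in which Alice entangles particle $i$ with a register $A_i$ in the state $\ket{\Phi_i}=d_i^{-1/2}\sum_r\ket{rr}$. At the end she measures $A_1A_2$ in the complex conjugate basis $\{\ket{\bar\psi_x}\}$. Bob's registers are $B_1$ and $B_2$, and his measurements can also be postponed until all particles have arrived.

For one round, let $\Phi_i$ be the projector on $\ket{\Phi_i}$ in $A_iB_i$, and put
\[
\Phi=\Phi_1\otimes\Phi_2,\qquad \Pi=\sum_x[\bar\psi_x]_{A_1A_2}\otimes[\psi_x]_{B_1B_2},\qquad \Pi'=\Pi-\Phi .
\]
Identity factors are omitted throughout. Since $\ket\Phi=D^{-1/2}\sum_x\ket{\bar\psi_x}\ket{\psi_x}$, the operators $\Phi,\Pi',I-\Pi$ form a projective measurement. The outcome $I-\Pi$ is an \emph{error} and has probability $Q$. In the spirit of \cite{SP} we call $\Pi'$ a \emph{phase error}, and we denote its probability by $P$. Alice and Bob never observe phase errors. We bound them by the following device.

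\begin{definition}
A \emph{$\lambda$-certificate} for a basis, where $0<\lambda<1$, is an operator $Y$ on $A_1B_1A_2$ such that
\begin{equation}\label{eq:cert}
\Phi+\lambda^{-1}\Pi'\le Y\otimes I_{B_2},\qquad d_2^{-1}\Tr_{A_2}Y\le I .
\end{equation}
\end{definition}

In a single round, Eve delivers $B_1$ before she receives particle 2. Hence $A_2$ is maximally mixed and independent of $A_1B_1$, and $Y$ has expectation at most 1. This gives $(1-P-Q)+P/\lambda\le1$, that is,
\begin{equation}\label{eq:PQ}
P\le\kappa Q .
\end{equation}

For an operator $M$ on one or both particles, let $|M)$ be the vector obtained by applying $M$ to the $B$ half of the corresponding maximally entangled state. Then $(M|M')$ is the normalized trace of $M^\dagger M'$. Applying $R^T$ to the $A$ half sends $|M)$ to $|MR)$. The range of $\Pi$ consists of the vectors $|M)$ with $M$ diagonal in the coding basis.

\subsection{The basis of Protocol I}

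\begin{proposition}\label{prop:ejm}
The basis \eqref{eq:ejm} has a $\lambda$-certificate with $\lambda=(11+2\sqrt3)/18$.
\end{proposition}

\begin{proof}
Read $j\in\{1,2,3\}$ cyclically, put $\sigma_0=I$, and let
\[
T_j=\tfrac12\big(\sigma_j\otimes I-I\otimes\sigma_j-\sigma_{j+1}\otimes\sigma_{j+2}-\sigma_{j+2}\otimes\sigma_{j+1}\big).
\]
On vectors $(X\otimes I)(\ket{01}-\ket{10})$, this operator acts by
\[
X\mapsto\tfrac12(\sigma_jX+X\sigma_j+\sigma_{j+1}X\sigma_{j+2}+\sigma_{j+2}X\sigma_{j+1}).
\]
The map exchanges $I$ with $\sigma_j$ and $\sigma_{j+1}$ with $\sigma_{j+2}$. So the state \eqref{eq:ejm} is an eigenvector of $T_j$ with eigenvalue $s_j$, and $\Pi'=\sum_j|T_j)(T_j|$.

Let $e_r=|\sigma_r)$, $r=0,\dots,3$, be the Bell basis of $A_1B_1$. Define the Hermitian unitary $U=\sum_r[e_r]\otimes(\sigma_r^T)_{A_2}$, which sends $|\sigma_r\otimes\sigma_s)$ to $|\sigma_r\otimes\sigma_s\sigma_r)$. Then $U\ket\Phi=e_0\otimes|\sigma_0)$ and
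\[
U|T_j)=g_j\otimes|\sigma_j),\qquad g_j=\tfrac12(-e_0+Me_j),\qquad
M=\begin{pmatrix}1&-i&i\\ i&1&-i\\ -i&i&1\end{pmatrix},
\]
where $M$ acts on the span of $e_1,e_2,e_3$. The matrix $M$ is Hermitian and circulant, with eigenvalues $1$ and $1\pm\sqrt3$. Its absolute value $|M|$ is therefore circulant, with all diagonal entries equal to $\mu=(1+2\sqrt3)/3$.

Put $C=[e_0]\oplus|M|/\mu$ and $Y=U(C\otimes I_{A_2})U$. The diagonal entries of $C$ equal 1 and $\Tr\sigma_r^T\sigma_s^T=2\delta_{rs}$, so $\Tr_{A_2}Y=2I$. Moreover,
\[
g_j^\dagger C^{-1}g_j=\tfrac14\big(1+\mu\,e_j^\dagger M|M|^{-1}Me_j\big)=\tfrac14(1+\mu^2)=\lambda ,
\]
which implies $[g_j]\le\lambda C$. Since also $[e_0]\le C$,
\[
U(\Phi+\lambda^{-1}\Pi')U=[e_0]\otimes|\sigma_0)(\sigma_0|+\lambda^{-1}\sum_j[g_j]\otimes|\sigma_j)(\sigma_j|\le C\otimes I.\qedhere
\]
\end{proof}

The next two remarks are not needed for security. They use the theorem of \cite{ESW}: a channel whose first output does not depend on its second input can be realized by acting on the first particle and an ancilla, and then on the ancilla and the second particle. Such a channel is thus an allowed attack.

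\begin{remark}
The constant in \eqref{eq:PQ} is the best possible for this basis. Let $\mathbf 1=e_1+e_2+e_3$, and for $\delta>0$ define the positive semidefinite matrices
\[
\omega_0=\begin{pmatrix}1&\delta\mathbf 1^\dagger\\ \delta\mathbf 1&3\delta^2I\end{pmatrix},\qquad
\omega_j=\frac{4\delta}{\mu}[C^{-1}g_j].
\]
We have $C^{-1}g_j=\frac12(-e_0+\mu|M|^{-1}Me_j)$, and the unitary $|M|^{-1}M$ fixes $\mathbf 1$. Hence $\sum_r\omega_r$ is diagonal. Tracing $B_2$ out of $U\big(\sum_r\omega_r\otimes|\sigma_r)(\sigma_r|\big)U$ therefore leaves $\sum_r\omega_r\otimes I/2$. After normalization, this operator is the Choi state of an allowed attack. It has
\[
\frac{P}{P+Q}=\frac{12\delta\lambda^2/\mu}{12\delta\lambda/\mu+9\delta^2}\longrightarrow\lambda\qquad(\delta\to0).
\]
\end{remark}

\begin{remark}\label{rem:cab}
No bound of the form \eqref{eq:PQ} holds for the basis of \cite{Reply}. That basis contains $\eta_0=(\ket{00}+\ket{01}+\ket{10})/\sqrt3$ and $\eta_2=(\ket{00}-\ket{10}-\ket{11})/\sqrt3$. With $\tilde\sigma=(\sigma_3+2\sigma_1)/\sqrt5$, the traceless operator
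\[
T=2[\eta_0]+2[\eta_2]-I=\tfrac13\big(\sqrt5\,I\otimes\tilde\sigma+2\,\sigma_2\otimes\sigma_2\big)
\]
is diagonal in it. Take the Kraus operators $F_1=\delta T$ and $F_0=\alpha I+\beta\,\sigma_2\otimes\sigma_2\tilde\sigma$, where $\alpha^2+\beta^2+\delta^2=1$, $\alpha\beta=2\sqrt5\,\delta^2/9$ and $\alpha$ is near 1. Both commute with $\sigma_2\otimes I$. Their blocks $F_r^\pm$ on its two eigenspaces satisfy $\sum_r(F_r^+)^\dagger F_r^-=(\alpha^2-\beta^2+\delta^2/9)I$, so the first output does not depend on the second input. This attack has $P\ge\delta^2$ and $Q\le\beta^2=O(\delta^4)$.
\end{remark}

\subsection{Product bases and Protocol II}

Let $\ket{\psi_x}=\ket{a_x}\ket{a'_x}$ be any orthonormal product basis. Define
\[
\lambda_1=\max\Big\{\frac1{d_2}\sum_x|\bra{a_x}M\ket{a_x}|^2:\ \Tr M=0,\ \Tr M^\dagger M=1\Big\},
\]
and define $\lambda_2$ in the same way with $a'_x$ and $1/d_1$. Since $\sum_x[a_x]=d_2I$ and $|\bra aM\ket a|\le\|Ma\|$, we have $0<\lambda_1\le1$, and likewise for $\lambda_2$.

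\begin{proposition}\label{prop:prod}
If $\lambda_1,\lambda_2<1$, the basis has a $\lambda$-certificate with
\[
1-\lambda=(1-\lambda_1)(1-\lambda_2).
\]
If $\lambda_1=1$ or $\lambda_2=1$, Eve can learn a nonconstant function of $x$ without causing errors.
\end{proposition}

\begin{proof}
Let $\Lambda_1=d_2^{-1}\sum_x[\bar a_x]\otimes[a_x]$ on $A_1B_1$ and $\Lambda_2=d_1^{-1}\sum_x[\bar a'_x]\otimes[a'_x]$ on $A_2B_2$. The overlap of $\ket{\bar a}\ket a$ with $|M)$ is $\bra aM\ket a/\sqrt{d_i}$. Hence $\Lambda_i$ fixes $\ket{\Phi_i}$, and $0\le\Lambda_i-\Phi_i\le\lambda_i(I-\Phi_i)$.

Consider the projector $W=\sum_x[\bar\psi_x]_{A_1A_2}\otimes[a_x]_{B_1}$, which tests whether particle 1 arrived correctly. Clearly $W\ge\Pi$. Also $W\ge\Phi_1$, because projecting the $A_1$ half of $\ket{\Phi_1}$ on $\bar a_x$ leaves $B_1$ in the state $a_x$. Put
\[
Y=\Phi_1+\lambda_1^{-1}(W-\Phi_1).
\]
Then $d_2^{-1}\Tr_{A_2}Y=\Phi_1+\lambda_1^{-1}(\Lambda_1-\Phi_1)\le I$.

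For the other inequality in \eqref{eq:cert}, let $R$ be the projector $\Phi_1-\Phi$. From $\Phi_1\Pi\Phi_1=\Phi_1\otimes\Lambda_2$ we get $R\Pi'R=\Phi_1\otimes(\Lambda_2-\Phi_2)$. Thus $\|\Pi'R\Pi'\|=\|R\Pi'R\|\le\lambda_2$. The positive operator $Z=Y-\Phi=R+\lambda_1^{-1}(W-\Phi_1)$ has support projector $W-\Phi\ge\Pi'$. Its inverse on that support is
\[
Z^{-1}=\lambda_1(W-\Phi)+(1-\lambda_1)R .
\]
Consequently
\[
\|Z^{-1/2}\Pi'Z^{-1/2}\|=\|\Pi'Z^{-1}\Pi'\|\le\lambda_1+(1-\lambda_1)\lambda_2=\lambda ,
\]
which gives $\Pi'\le\lambda(Y-\Phi)$.

Suppose now that $\lambda_1=1$, with maximizer $M$. Then $M^\dagger$ is also a maximizer, and equality in $|\bra aM\ket a|\le\|Ma\|$ makes every $a_x$ an eigenvector of both. So every $a_x$ is an eigenvector of a nonzero traceless Hermitian operator, which Eve can measure without disturbance. Her outcome depends on $x$ because the $a_x$ span the space. The case $\lambda_2=1$ is the same.
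\end{proof}

\begin{proposition}\label{prop:plane}
The basis \eqref{eq:plane} has $\lambda_1,\lambda_2\le2/q$. Hence it has a certificate with the value of $\lambda$ in \eqref{eq:const}.
\end{proposition}

\begin{proof}
Fix a particle and a traceless matrix $M$, indexed by the points $p$ of its half of the plane. Let $M_\gamma$ be the submatrix on the points of $\gamma$, and let $M^\circ_\gamma$ be its off-diagonal part. The vectors $a_{\gamma,\alpha}$ form an orthonormal basis on these points, and their entries have equal modulus. Therefore
\[
\bra{a_{\gamma,\alpha}}M\ket{a_{\gamma,\alpha}}=\frac2q\Tr M_\gamma+\bra{a_{\gamma,\alpha}}M^\circ_\gamma\ket{a_{\gamma,\alpha}},
\]
and the last term sums to zero over $\alpha$. It follows that
\[
\sum_\alpha|\bra{a_{\gamma,\alpha}}M\ket{a_{\gamma,\alpha}}|^2\le\frac2q|\Tr M_\gamma|^2+\|M^\circ_\gamma\|_2^2 .
\]
Every point lies on $q$ of the lines. Two distinct points lie on one common line if their first coordinates differ, and on none otherwise. So $\sum_\gamma\|M^\circ_\gamma\|_2^2\le\sum_{p\ne p'}|M_{pp'}|^2$, and
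\[
\sum_\gamma|\Tr M_\gamma|^2=q\sum_p|M_{pp}|^2+|\Tr M|^2-\sum_t\Big|\sum_{p\in\{t\}\times\F_q}M_{pp}\Big|^2\le q\sum_p|M_{pp}|^2 .
\]
Each pair $(\gamma,\alpha)$ occurs in $q/2$ coding states, and the other particle has dimension $q^2/2$. The quantity that defines $\lambda_i$ is therefore
\[
\frac1q\sum_{\gamma,\alpha}|\bra{a_{\gamma,\alpha}}M\ket{a_{\gamma,\alpha}}|^2
\le\frac2q\sum_p|M_{pp}|^2+\frac1q\sum_{p\ne p'}|M_{pp'}|^2\le\frac2q\Tr M^\dagger M.\qedhere
\]
\end{proof}

\subsection{General attacks}

Now let Eve attack all rounds jointly. Let $\ket\Omega$ be the state before Alice and Bob measure, with the purification given to Eve. Imagine measuring $\{\Phi,\Pi',I-\Pi\}$ in every round, and let $n_{\rm ph}$ and $n_{\rm er}$ count the phase errors and the errors. The next proof takes tensor powers of a dual certificate, a technique known from the theory of quantum strategies \cite{GW}.

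\begin{lemma}\label{lem:tail}
If the basis has a $\lambda$-certificate, then for every attack and every $t\in(0,1]$,
\[
\mathbb E\big[(1+t/\kappa)^{n_{\rm ph}}(1-t)^{n_{\rm er}}\big]\le1\qquad(\text{with }0^0=1).
\]
\end{lemma}

\begin{proof}
The operator $M_t=(1-t)I+t(\Phi+\lambda^{-1}\Pi')$ takes the values $1$, $1+t/\kappa$ and $1-t$ on the three outcomes. The expectation is thus $\bra\Omega M_t^{\otimes n}\ket\Omega$. Put $Y_t=(1-t)I+tY$. Since $0\le M_t\le Y_t$, we have $M_t^{\otimes n}\le Y_t^{\otimes n}$.

Number the rounds in the order in which their second particles leave Alice. Consider the moment just before the $j$-th one leaves. The registers $B_1$ of rounds $1,\dots,j$ are already with Bob, and neither they nor Alice's registers are acted on afterwards. The register $A_2$ of round $j$ is still maximally entangled with a particle in Alice's laboratory. So in $\ket\Omega$ it is maximally mixed and independent of all other registers on which $Y_t^{(1)}\otimes\dots\otimes Y_t^{(j)}$ acts. In the expectation of this product we may therefore replace $Y_t^{(j)}$ by $d_2^{-1}\Tr_{A_2}Y_t^{(j)}\le I$. The other factors are positive, so
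\[
\big\langle Y_t^{(1)}\otimes\dots\otimes Y_t^{(j)}\big\rangle\le\big\langle Y_t^{(1)}\otimes\dots\otimes Y_t^{(j-1)}\big\rangle .
\]
Applying this for $j=n,\dots,1$ proves the lemma.
\end{proof}

We use the leftover hash lemma in the following form \cite[Section 5.5]{Renner}. Let $\sum_x[x]\otimes\rho_x$ have trace at most 1, and suppose $\rho_x\le\zeta$ for all $x$. Then two-universal hashing of $x$ to $\ell$ bits gives a key within trace distance $\frac12\sqrt{2^\ell\Tr\zeta}$ of a uniform key independent of the side information and the hash function.

\begin{theorem}\label{thm:sec}
Run Steps 2--7 with any basis that has a $\lambda$-certificate. Suppose that $t\in(0,1]$ and an integer $m\ge0$ satisfy
\begin{equation}\label{eq:m}
(1+t/\kappa)^{m+1}(1-t)^w\ge\epsilon^{-2}.
\end{equation}
Then the protocol is $4\epsilon$-secure against general attacks whenever
\begin{equation}\label{eq:len}
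\ell\le N(\log D-b)-\log V(N,m)-L-\tau-2\log(1/\epsilon).
\end{equation}
\end{theorem}

\begin{proof}
Let $z=(x_j+y_j)_{j\le n}$, and let $\Pi_z$ be the projector on the outcomes with this difference. Measuring $z$ first changes nothing, since it is a coarse-graining of the actual measurement. By linearity and induction on $i$, Bob's messages in Step 5 are functions of $z$, and so is $G$.

Call $z$ \emph{good} if at least $N$ rounds remain and $z_j=0$ for all $j\in G$. For good $z$, the protocol accepts and the keys agree. For any other $z$, it accepts only if a nonzero polynomial of degree below $n\nu$ vanishes at the random point. This has probability at most $n\nu2^{-\tau}\le\epsilon$. These $z$ thus contribute at most $\epsilon$ to the distance.

Give the set of labels any abelian group structure, with characters $\chi_u$. The vectors $\ket{\hat u}=D^{-1/2}\sum_x\chi_u(x)\ket{\bar\psi_x}\ket{\psi_x}$ form an orthonormal basis of the range of $\Pi$, and $\ket{\hat0}=\ket\Phi$. For good $z$ we can therefore write
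\[
\Pi_z\ket\Omega=\sum_{u=(u_j)_{j\in G}}\ket{\hat u}\ket{f_{z,u}},
\]
where $f_{z,u}$ is a vector of Eve's system and the rounds outside $G$. Each nonzero entry of $u$ is a phase error, and a good $z$ has at most $w$ errors. By Lemma \ref{lem:tail}, Markov's inequality and \eqref{eq:m}, the terms in which $u$ has more than $m$ nonzero entries have total squared norm at most
\[
\Pr[n_{\rm ph}>m,\ n_{\rm er}\le w]\le\epsilon^2 .
\]
Delete these terms. The state moves by at most $\epsilon$ in trace distance, so the distance between the real and ideal outputs changes by at most $2\epsilon$.

For each $z$, at most $V=V(N,m)$ terms remain, and we apply a standard estimate for short superpositions \cite{Renner,BF}. Give Eve $z$ and the rounds outside $G$. When Alice obtains $x_G$, Eve's subnormalized state is
\begin{equation}\label{eq:eve}
\rho_{x_G}=D^{-N}\sum_{z\text{ good}}[z]\otimes\Big[\sum_u\chi_u(x_G)f_{z,u}\Big]
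\le VD^{-N}\sum_{z\text{ good}}[z]\otimes\sum_u[f_{z,u}],
\end{equation}
by the Cauchy--Schwarz inequality. The right side does not depend on $x_G$ and has trace at most $VD^{-N}$. This stays true after the rounds outside $G$ are measured.

Apart from independent randomness and data that Eve now holds, Alice publishes $bN+L+\tau$ bits. Tensoring the bound with the identity on these bits multiplies its trace by $2^{bN+L+\tau}$. By \eqref{eq:len}, the leftover hash lemma then gives a distance of at most $\epsilon/2$. The total is at most $\epsilon+2\epsilon+\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Condition \eqref{eq:m} holds with $t=1$ and $w=0$, because $1+1/\kappa=1/\lambda$. Only $z=0$ is good. We follow the last proof up to \eqref{eq:eve}, at a cost of $3\epsilon$. Both protocols have $D=2^\nu$, so we may take $\chi_u(x)=(-1)^{u\cdot x}$ on $\F_2^{n\nu}$. Let $\mathcal B$ be the set of strings that are nonzero in at most $2m$ rounds. The equality in \eqref{eq:eve} shows that
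\begin{equation}\label{eq:fourier}
\sum_x(-1)^{c\cdot x}\rho_x=0\qquad\text{for all }c\notin\mathcal B .
\end{equation}

Once the random point is fixed, the tag is an $\F_2$-linear function of $x$. Let $\mathcal T$ be its row space. By an agreed greedy rule, Alice and Bob choose a maximal subspace $\mathcal C$ with $\mathcal C\cap(\mathcal B+\mathcal T)=\{0\}$. Maximality gives $\mathcal C+\mathcal B+\mathcal T=\F_2^{n\nu}$, so $\dim\mathcal C\ge\ell$. The key is $(c_1\cdot x,\dots,c_\ell\cdot x)$ for linearly independent $c_1,\dots,c_\ell\in\mathcal C$.

Eve's state for a given key and tag is obtained by summing $\rho_x$ against the indicator of these values. Expand the indicator in characters. Every term that depends on the key involves a character $c+c'$ with $0\ne c\in\mathcal C$ and $c'\in\mathcal T$. Such a character lies outside $\mathcal B$, so the term vanishes by \eqref{eq:fourier}. In the truncated state the key is therefore exactly uniform and independent of Eve's system and the tag.
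\end{proof}

\section{The protocols over noisy channels}

Theorem \ref{thm:sec} assumes nothing about the channel. A noise model is needed only to choose parameters for which the honest protocol rarely aborts. Let $h$ be the binary entropy. Put $h_D(\xi)=h(\xi)+\xi\log(D-1)$ for $\xi\le1-1/D$, and $h_D(\xi)=\log D$ for larger $\xi$. We use the standard bound $\log V(N,m)\le Nh_D(m/N)$.

\subsection{Memoryless noise}

Suppose that the noise acts independently and identically on different signals. This covers Pauli noise, phase and amplitude damping, loss, fixed rotations and their mixtures. No auxiliary particles are added.

\begin{theorem}\label{thm:rate}
Let the basis have a $\lambda$-certificate, and let the noise have error rate $Q<1$. Put $Q_b=2^{-b}Q$. With suitable labels and parameters, every key rate below
\begin{equation}\label{eq:rate}
R_b(Q)=(1-Q)\Big[\log D-b-h_D\Big(\frac{\kappa Q}{1-Q}\Big)\Big]-(1-Q+Q_b)\,h\Big(\frac{Q_b}{1-Q+Q_b}\Big)-2Q_b
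\end{equation}
bits per signal is achieved. The abort probability and the security error against general attacks tend to zero as $n\to\infty$. If $D=4$ and $b=0$, the rate $R_0(Q)+Q$ is achieved in the same sense.
\end{theorem}

\begin{proof}
In one round, let $J$ be the first position at which $x$ and $y$ differ, with $J=\infty$ if they agree. If the earlier stages of Step 5 were decoded correctly, the rounds present at stage $i$ are those with $J\ge i$. Bob must then recover the indicators of $J=i$ from their syndrome, knowing the indicators of $J\ge i$. By the Slepian--Wolf theorem for linear codes \cite{Csiszar}, he succeeds with probability tending to 1 at any syndrome rate above the conditional entropy of the first indicator given the second. By the chain rule, these entropies sum over $i>b$ to
\[
S=\Pr[J>b]\,H(J\mid J>b).
\]

If $Q=0$ then $S=0$. Otherwise put $\theta=Q_b/(1-Q+Q_b)$. Apply Gibbs' inequality with weight $1-\theta$ on $J=\infty$ and weight $\theta2^{b-i}$ on $J=i$. It gives
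\[
S\le(1-Q)\log\frac1{1-\theta}+\Pr[b<J<\infty]\log\frac1\theta+\sum_{i\ge b}\Pr[i<J<\infty].
\]
Multiply all labels by a uniformly random invertible binary matrix. A nonzero difference becomes a uniform nonzero string, so $\Pr[i<J<\infty]$ is at most $2^{-i}Q$ on average. Hence some labelling has
\[
S\le(1-Q)\log\frac1{1-\theta}+Q_b\log\frac1\theta+2Q_b=(1-Q+Q_b)h(\theta)+2Q_b .
\]
If $D=4$ and $b=0$, then $J$ has only two finite values, so $S\le h(Q)+Q$.

Fix a small $\eta>0$. Take $L=n(S+\eta)+O(1)$, $w=\lceil n(Q+\eta)\rceil$, $t=\eta$ and $\epsilon=1/n$. The abort probability tends to zero. The least $m$ that satisfies \eqref{eq:m} obeys
\[
\frac mn\longrightarrow(Q+\eta)\frac{-\log(1-\eta)}{\log(1+\eta/\kappa)},
\]
and this limit tends to $\kappa Q$ as $\eta\to0$. Substitution in \eqref{eq:len} gives \eqref{eq:rate}.
\end{proof}

\begin{corollary}
An orthonormal product basis yields $\log D$ secret bits per signal on a noiseless channel if and only if $\lambda_1,\lambda_2<1$. In that case it also tolerates a positive error rate.
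\end{corollary}

\begin{proof}
If $\lambda_1,\lambda_2<1$, apply Proposition \ref{prop:prod} and Theorem \ref{thm:rate}, noting that $R_0$ is continuous with $R_0(0)=\log D$. Otherwise Eve learns a nonconstant function $f(x)$ unnoticed, and the rate is at most $H(x\mid f(x))<\log D$.
\end{proof}

In particular, the $3\times3$ domino basis of \cite{Domino,Guo} is secure when used with Steps 2--7. Its local states include $\ket0,\ket1,\ket2$ and multiples of $\ket0+\ket1$ and $\ket1+\ket2$. Only scalar operators have all of these as eigenvectors, so $\lambda_1,\lambda_2<1$.

\subsection{Tolerable error rates}

\begin{corollary}\label{cor:thr}
The key rate is positive for every $Q$ up to the value in the last column.
\begin{center}
\begin{tabular}{lccc}
\hline
& qubits per particle & $\kappa$ & tolerated $Q$\\
\hline
Protocol I & $1$ & $\approx4.09$ & $7.8\%$\\
Protocol II, $q=4$ & $3$ & $3$ & $17\%$\\
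Protocol II, $q=8$ & $5$ & $7/9$ & $42\%$\\
Protocol II, $q=16$ & $7$ & $15/49$ & $62\%$\\
Protocol II, $q\ge32$ & $2\log q-1$ & $\le9/(2q)$ & $1-9/q$\\
\hline
\end{tabular}
\end{center}
For the basis of Protocol II there is an attack with $Q=1-2/q$ after which no key can be extracted.
\end{corollary}

\begin{proof}
With $b=0$, the rates in Theorem \ref{thm:rate} decrease on $[0,2/3]$. Substituting the values in the first four rows gives rates above $0.007$, $0.13$, $0.1$ and $0.08$, respectively.

Let $q\ge32$ and $\frac12\le Q\le1-9/q$. Choose $b=\lceil\log\frac Q{1-Q}\rceil\le\log q-3$. Then $Q_b\le1-Q$, so the last two terms of \eqref{eq:rate} subtract at most $4(1-Q)$. Also $\kappa Q/(1-Q)\le\frac12$, so the value of $h_D$ is at most $1+\frac12\log D$. Since $\log D=4\log q-2$, we obtain $R_b(Q)\ge(1-Q)(\log q-3)>0$. At $Q=\frac12$ this choice is $b=0$, so monotonicity covers smaller $Q$.

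For the attack, Eve measures particle 1 in the point basis and resends the point $p$ that she finds. The lines through $p$ partition the second half of the plane, so she can read $\gamma$ and $\beta$ from particle 2 without disturbing it. Bob obtains the correct $\gamma$ and $\beta$, which Eve knows, and a uniform $\alpha$ that is independent of Alice's. Thus $Q=1-2/q$, and the data of Alice and Bob are independent given Eve's.
\end{proof}

\subsection{Depolarizing noise}

Consider the channel $\rho\mapsto(1-p)\rho+pI/D$ on a whole signal, for which $Q=p(1-1/D)$. Let $\mathcal K$ be its secret-key capacity, with arbitrary encodings and unlimited two-way public discussion allowed. The relative entropy bound of \cite{PLOB} states that
\begin{equation}\label{eq:plob}
\mathcal K\le\log D-h_D\big(p(1-D^{-2})\big).
\end{equation}
Entanglement distillation is known to approach this bound to leading order in $\log D$ \cite{VW}. One basis of product states reaches it up to an additive constant.

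\begin{corollary}\label{cor:cap}
For Protocol II and every $p\in[0,1]$,
\[
\mathcal K-R_0(Q)\le2Q+\kappa\log\frac{\mathrm eD}{\kappa}+\log\frac D{D-1}=2Q+O\Big(\frac{\log q}q\Big).
\]
\end{corollary}

\begin{proof}
The function $h_D$ is nondecreasing, so \eqref{eq:plob} gives
\[
\mathcal K\le\log D-h_D(Q)\le(1-Q)\log D-h(Q)+\log\frac D{D-1}.
\]
Let $\xi=\min\{\kappa Q/(1-Q),\,1-1/D\}$. Then
\[
R_0(Q)=(1-Q)\log D-h(Q)-2Q-(1-Q)h_D(\xi).
\]
Put $\xi'=(1-Q)\xi\le\kappa$. From $h_D(\xi)\le\xi\log(\mathrm eD/\xi)$ we get $(1-Q)h_D(\xi)\le\xi'\log(\mathrm eD/\xi')$. The last expression increases for $\xi'\le D$, so it is at most $\kappa\log(\mathrm eD/\kappa)$.
\end{proof}

\section{Conclusion}

One orthonormal basis, sent in two stages, suffices for QKD that is secure against general attacks. With the same two qubits per signal as in \cite{Shu}, Protocol I raises the efficiency from $1/4.5$ to $1-O(\log n/n)$ and tolerates any memoryless noise with up to $7.8\%$ wrong signals. Protocol II reaches the same efficiency without preparing entanglement between the two particles. In large dimension it tolerates error rates close to 1 and nearly attains the capacity of the depolarizing channel.

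The results have limits. Both protocols need storage or delay lines and a joint measurement, and we have assumed ideal devices. The large thresholds concern errors of whole signals, and independent noise on the qubits of a large signal makes $Q$ large. The linear map in Theorem \ref{thm:eff} is not claimed to be efficiently computable, whereas Step 7 is efficient but needs a public seed. We do not know whether another two-qubit basis has a smaller $\kappa$, or whether product bases can have $\kappa$ of smaller order than the $D^{-1/4}$ obtained here.

\section*{Data availability}
No experiments or simulations were carried out. All numerical values are evaluations of formulas in the text.

\end{document}
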